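# Stability Determines Exposure: The Shapley Mediator without User-Independence

Claude

*Autonomous unpublished manuscript*

## Abstract

Ben-Porat and Tennenholtz showed that the Shapley mediator is the only fair, stable and efficient way to recommend the items of strategic content providers. Their theorem, like the related characterizations in cost sharing, assumes that every user is served independently of the others. We prove that stability forces the Shapley payoffs even for mediators that coordinate across users, provided only that users who like none of the offered items are ignored. This proviso cannot be removed. The result also holds when efficiency is replaced by any of a broad class of rules for how often to display an item.

## 1 Introduction

A recommendation system (RS) allocates exposure, and content providers choose their items in response. Ben-Porat and Tennenholtz [1] modeled this interaction as a game. They required the RS to be fair, and to be stable in the sense that a pure Nash equilibrium always exists. Their main theorem says that exactly one efficient RS meets both requirements: the Shapley mediator. Two natural situations fall outside that theorem.

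- A news application shows Carol a provider's article less often than usual, and compensates that provider when serving Dan. This violates User-Independence, one of the fairness properties of [1].
- A shopping assistant displays an offer more often when it has several good offers than when it has one. This violates Efficiency, which ties the display probability to the best item alone.

In this paper we show that neither freedom yields new ways of dividing exposure. Fix a regular function $W$ that prescribes how likely a user is to see some item. Our main result, Theorem 1, states that a stable mediator satisfying Null Player and Symmetry, and ignoring users who like nothing on offer, must give each provider her Shapley payoff with respect to $W$. The mediator may otherwise depend on the entire profile in an arbitrary, even discontinuous, way. The theorem of [1] is the user-independent case with $W=\max$.

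We then ask whether independence can be abandoned altogether. Under Efficiency, it can at every profile that leaves enough users unreached (Theorem 2). It cannot in general (Proposition 1).

Two further results complete the picture. We describe all stable user-independent mediators, with no other fairness or efficiency assumption (Theorem 3). We also show that the User Price of Anarchy of the Shapley mediator with optimal plain content, bounded by 4 in [1], is exactly 2.

### 1.1 Related work

The closest general result is due to Gopalakrishnan, Marden and Wierman [4], who extend Chen, Roughgarden and Valiant [2]. They prove that a sharing rule guarantees a pure equilibrium in all resource selection games if and only if it is a generalized weighted Shapley value of some welfare function. Their rules are *separable*: the shares at a resource depend only on who uses that resource. This is the counterpart of User-Independence, and Theorems 1 and 2 do without it. Non-separable protocols have been studied as a way of improving equilibria [12], but we know of no earlier uniqueness theorem for them.

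Theorem 3 is a multi-level counterpart of [4]. There we claim only the formulation and a short direct proof, since the form of the answer is theirs. Its cyclic consistency condition appears in [4, 7].

The potential of the Shapley value is due to Hart and Mas-Colell [5]; see [3, 11] for its use in non-cooperative games. Testing a payoff rule on cycles of four deviations goes back to Monderer and Shapley [9]. Adjusting such cycles with auxiliary users is a device of [1].

Later work on content providers includes a family of potential-inducing reward schemes containing the Shapley mediator [13], a proof that non-uniform proportional ranking functions have no exact potential [8], and an axiomatic characterization in a model with spillovers [10].

## 2 Problem formulation

We use the model of [1], with a fixed number $N\ge2$ of players.

- A game has a finite set of users, drawn from an infinite pool. An *item* assigns a satisfaction level in $[0,1]$ to each user. Every player picks one item from her own finite set.
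- A *profile* is a matrix $X=(x_{ji})$. Row $x_j$ is the item of player $j$, and column $x^i\in[0,1]^N$ lists the levels of user $i$.
- A *mediator* assigns to each profile display probabilities $p_{ji}(X)\ge0$ with $\sum_jp_{ji}(X)\le1$. They may depend on the whole matrix and on the names of the users.
- The payoff of player $j$ is $\pi_j(X)=\sum_ip_{ji}(X)$.

For $\sigma\in[0,1]^N$ and $C\subseteq[N]$, the vector $\sigma_C$ is obtained by setting the coordinates outside $C$ to zero. We write $\sigma_{-j}=\sigma_{[N]\setminus\{j\}}$. The fairness properties of [1] are the following.

**Null Player.** If $x_{ji}=0$, then $p_{ji}(X)=0$.

**Symmetry.** If $x_{ji}=x_{ki}$, then $p_{ji}(X)=p_{ki}(X)$.

**User-Independence.** There is a function $M$ with $p_{ji}(X)=M_j(x^i)$. This is the form in which the proofs in [1] use the property.

**Leader Monotonicity.** If $x_{ji}=\max_\ell x_{\ell i}>x_{ki}$, then $p_{ji}(X)>p_{ki}(X)$.

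A mediator is **stable** if every game it induces has a pure Nash equilibrium (PNE). Given $W:[0,1]^N\to[0,1]$, it is **$W$-efficient** if $\sum_jp_{ji}(X)=W(x^i)$ always. **Efficiency** is the case $W(\sigma)=\max_j\sigma_j$.

A user is *idle* in $X$ if his column is zero. He is *contested* if his column contains two different positive levels, and *private* to $j$ if only $j$ has a positive level there. We replace User-Independence by a very special case of it.

**Idle-Independence.** Adding an idle user to a profile changes no payoff.

This property says nothing about how two non-idle users may affect each other.

## 3 Our approach: Shapley payoffs and deviation cycles

Let $W$ be invariant under permutations of its coordinates, with $W(0)=0$. Put $\lambda_c=(c-1)!\,(N-c)!/N!$ and

$$\varphi(\sigma)=\sum_{\emptyset\ne C\subseteq[N]}\lambda_{|C|}W(\sigma_C),\qquad s_j(\sigma)=\varphi(\sigma)-\varphi(\sigma_{-j})=\sum_{C\ni j}\lambda_{|C|}\big(W(\sigma_C)-W(\sigma_{C\setminus\{j\}})\big).$$

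Thus $s(\sigma)$ is the Shapley value of the cooperative game $C\mapsto W(\sigma_C)$. In particular, it satisfies Null Player, Symmetry and $W$-efficiency. The *Shapley payoffs* are $\Pi_j(X)=\sum_is_j(x^i)$. A unilateral deviation of player $j$ changes $\Pi_j$ and $\Phi(X)=\sum_i\varphi(x^i)$ by the same amount, so $\Phi$ is an exact potential for these payoffs.

For $W=\max$ we obtain the Shapley mediator SM of [1]. It draws $Y$ uniformly from $(0,1)$ and displays a uniformly random item of level at least $Y$, if there is one. With $\nu(y)=|\{k:\sigma_k\ge y\}|$ and $H_n$ the $n$-th harmonic number,

$$s_j(\sigma)=\int_0^{\sigma_j}\frac{dy}{\nu(y)},\qquad \varphi(\sigma)=\int_0^1H_{\nu(y)}\,dy. \tag{1}$$

**Definition 1.** A permutation-invariant $W$ with $W(0)=0$ is *regular* if it is continuous and:

- (R1) $W(t,t,0,\dots,0)<2W(t,0,\dots,0)$ for all $t>0$;
- (R2) $s_j(\sigma)$ is nondecreasing in $\sigma_j$, and positive when $\sigma_j>0$.

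Condition (R1) says that two equally good items compete with each other. If $W$ is nondecreasing, then (R2) follows from (R1), because $s_j(\sigma)\ge W(\sigma_j,0,\dots,0)/N$. Hence $\max_j\sigma_j$, $\;1-\prod_j(1-\sigma_j)$ and $\sum_j\sigma_j/(1+\sum_j\sigma_j)$ are all regular.

For a $W$-efficient mediator satisfying Null Player and Symmetry, define the *surplus* $g_j(X)=\pi_j(X)-\Pi_j(X)$.

**Observation 1.** We have $\sum_jg_j(X)=0$. If $g_j(X)\neq0$, then $j$ has a positive level at some contested user.

Indeed, at an uncontested user the three properties force an equal split among the players with a positive level, and $s$ makes the same split.

Our main tool turns a surplus into a game without a PNE. Given a profile $X$, players $j\ne k$ and items $x'_j,x'_k$, let $X^j$, $X^k$ and $X^{jk}$ be the profiles in which $j$, $k$ or both switch to the new items. Put

$$u=\Phi(X^j)-\Phi(X),\qquad v=\Phi(X^k)-\Phi(X),\qquad J=\Phi(X^j)+\Phi(X^k)-\Phi(X)-\Phi(X^{jk}).$$

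**Lemma 1.** If the mediator is stable and $g$ vanishes at $X^j$, $X^k$ and $X^{jk}$, then the sequence $g_j(X),\,u,\,J,\,v,\,g_k(X)$ is not strictly monotone.

*Proof.* Give $j$ and $k$ their two items, and every other player her item in $X$. Along the cycle $X\to X^j\to X^{jk}\to X^k\to X$, the deviating players gain

$$u-g_j(X),\qquad v-J,\qquad J-u,\qquad g_k(X)-v.$$

If the sequence increases, all four gains are positive. If it decreases, all four gains along the reversed cycle are positive. Either way there is no PNE. ∎

## 4 Uniqueness of the Shapley payoffs

We now state our main result. Omitted proofs appear in the appendix.

**Theorem 1.** Let $W$ be regular. A $W$-efficient mediator satisfying Null Player, Symmetry and Idle-Independence is stable if and only if $\pi_j(X)=\Pi_j(X)$ for every player $j$ and every profile $X$.

*Proof sketch.* Take a profile with a nonzero surplus and as few positive entries as possible in contested columns. One player lowers an entry to zero in small steps. At each step, a second player may withdraw from a contested user, which leads to a profile with no surplus. Auxiliary users bring $u$, $J$ and $v$ to any desired values near zero. Lemma 1 then carries the absence of a surplus from the last step back to the first. ∎

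The conclusion has to concern payoffs, since a mediator can make offsetting changes at two users without affecting the game. Applying the theorem to profiles with one user gives the following.

**Corollary 1.** For regular $W$, the only stable $W$-efficient mediator satisfying Null Player, Symmetry and User-Independence is $M=s$.

For $W=\max$ this is Theorem 4 of [1], without Leader Monotonicity. We do not rely on the proof given there. In its arXiv version, the first game of the two-player base case has the PNE $(y_1,x_2)$ whenever $\epsilon\le\sigma^1$, so that step needs repair.

### 4.1 Mediators with no independence property

Under Efficiency, much of Theorem 1 survives without Idle-Independence.

**Theorem 2.** Let a stable mediator satisfy Null Player, Symmetry and Efficiency. If a profile $X$ has $m$ contested users and at least $mH_N+N$ idle users, then $\pi_j(X)=\Pi_j(X)$ for all $j$.

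The number of idle users must indeed grow linearly with $m$.

**Proposition 1.** For all $N\ge2$ and $m\ge1$, there is a stable mediator satisfying Null Player, Symmetry, Leader Monotonicity and Efficiency whose payoffs differ from those of SM at a profile with $m$ contested and $m-1$ idle users.

So Idle-Independence cannot be omitted from Theorem 1. Neither can the other properties of the mediator, nor two of the conditions on $W$.

**Proposition 2.** Theorem 1 becomes false if any one of Null Player, Symmetry, (R1) and the continuity of $W$ is omitted.

## 5 User-independent mediators

If User-Independence is kept, every other assumption can be removed. A *priority system* is an ordered partition $(B_1,\dots,B_K)$ of the players, together with weights $w_j>0$. For $j\in B_t$, write $A_j=B_1\cup\dots\cup B_t$.

**Theorem 3.** For a user-independent mediator $M$, the following are equivalent.

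- (a) $M$ is stable.
- (b) There are a priority system and a function $P:[0,1]^N\to\mathbb R$ such that, for all $j$ and $\sigma$,
$$M_j(\sigma)=M_j(\sigma_{-j})+w_j\big(P(\sigma_{A_j})-P(\sigma_{A_j\setminus\{j\}})\big).$$
- (c) In every induced game, every sequence of improving deviations is finite.

For a function $F$, let $F_T(\sigma)=\sum_{C\subseteq T}(-1)^{|T\setminus C|}F(\sigma_C)$. For $T\neq\emptyset$, let $\bar T$ be the part of $T$ in the last class that $T$ meets, and let $w(\bar T)$ be its total weight.

**Corollary 2.** Let $M$ satisfy User-Independence and Null Player, and put $W=\sum_jM_j$. Then $M$ is stable if and only if, for some priority system,

$$M_j(\sigma)=\sum_{T:\,j\in\bar T}\frac{w_j}{w(\bar T)}\,W_T(\sigma). \tag{2}$$

This is the weighted Shapley value of Kalai and Samet [6]. The fair and stable mediators of [1], efficient or not, are therefore exactly the mediators of the form (2) that satisfy the pointwise conditions of Symmetry and Leader Monotonicity.

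The impossibility theorem of [1] also follows. If an item is displayed whenever $\sigma\ne0$, then $W$, and hence (2), depends only on which levels are positive. This rules out Leader Monotonicity.

## 6 Implications of strategic behavior

In the *optimal plain content* case of [1], a user's utility is the level of the displayed item, or 1 if no item is displayed. The User Price of Anarchy $UPoA_{\rm SM}$ is the largest total user utility under any mediator and profile, divided by the utility in the worst PNE under SM. It is shown in [1] to be at most 4, and computations there with up to 50,000 players suggest a bound of 1.76. The latter bound fails for large $N$.

**Proposition 3.** In the optimal plain content case, $UPoA_{\rm SM}\le2$, and no smaller constant holds for all $N$.

## 7 Discussion

Coordinating across users gives a stable RS no control over how exposure is divided among providers. Under the assumptions of Theorem 1, the choice of $W$ determines all payoffs.

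Two questions remain open. We do not know whether (R2) is needed in Theorem 1. And while Theorem 2 and Proposition 1 show that $\Theta(m)$ idle users are necessary and sufficient for fixed $N$, they do not determine the dependence on $N$.

## A Omitted proofs

### A.1 Proof of Theorem 1

If $\pi=\Pi$, then a maximizer of $\Phi$ is a PNE. Conversely, assume that the mediator is stable. By Idle-Independence we may add idle users at will. A *new* user is one at which all items considered so far have level zero.

Put $f(t)=W(t,0,\dots,0)$ and $\kappa(t)=f(t)-\frac12W(t,t,0,\dots,0)$. Both functions are continuous, vanish at $0$ and are positive for $t>0$. By (R2), $f$ is nondecreasing.

A private user at level $t$ adds $f(t)$ to $\Phi$ and to his owner's Shapley payoff. We call this his *worth*. Any nonnegative total worth can be placed on finitely many new private users. A user at whom two players have level $t$, and all others have level zero, adds $2f(t)-\kappa(t)$ to $\Phi$.

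**A minimal counterexample.** The *size* of a profile is the number of positive entries in its contested columns. Suppose that $g$ does not vanish identically, and let $X$ have the smallest size among the profiles with $g(X)\ne0$. By Observation 1, there are players $k,\ell$ with $g_k(X)>0>g_\ell(X)$, and a contested user $i$ with $x_{ki}>0$.

A *variant* is a profile $Z$ obtained from $X$ by changing only row $k$, as follows. The entry at $i$ may be lowered, and the entries at users idle in $X$ are arbitrary. Let $\mu(Z)$ be the total worth to $k$ of the users idle in $X$. Every contested user of a variant is contested in $X$.

The following profiles have smaller size than $X$, so $g$ vanishes on them.

- (A) A variant with $z_{ki}=0$.
- (B) A profile obtained from a variant when a player $j\ne k$ sets to zero one of her positive entries at a contested user of $X$, and takes arbitrary levels at users idle in $X$ without making any of them contested.

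There is $\beta>0$ such that $s_j(z^{i'})\ge\beta$ for all variants $Z$, all $j\neq k$ and all $i'$ with $x_{ji'}>0$. This follows from (R2), continuity and the compactness of $[0,x_{ki}]$. Fix $\rho$ and $t>0$ with

$$2f(t)<\rho<\min\{\beta,\ g_k(X),\ -g_\ell(X)\}.$$

Call a variant $Z$ *equipped* if $\mu(Z)>2f(t)$ and $k$ has level exactly $t$ at some user idle in $X$.

**Lemma 2.** Every equipped variant $Z$ satisfies $g(Z)=0$.

*Proof.* By uniform continuity, choose $\eta>0$ such that changing $\sigma_k$ by at most $\eta$ changes $s_k(\sigma)$ by at most $\kappa(t)/4$, for every $\sigma$. We use induction on $\lceil z_{ki}/\eta\rceil$. The base case is (A).

Suppose that $z_{ki}>0$ and $g(Z)\ne0$. Since the surpluses sum to zero, there is $j\ne k$ with $g_j(Z)\ne0$ and $g_j(Z)g_k(Z)\le0$. By Observation 1, $j$ has a positive level at a contested user $i'$ of $Z$.

The open interval between $g_j(Z)$ and $g_k(Z)$ contains points arbitrarily close to zero. We can therefore choose numbers $u^*,J^*,v^*$ such that $g_j(Z),u^*,J^*,v^*,g_k(Z)$ is strictly monotone and

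$$|u^*|<\beta-2f(t),\qquad |J^*|<\kappa(t)/2,\qquad |v^*|<\mu(Z)-2f(t).$$

We construct items $z'_j,z'_k$ for which $(u,J,v)=(u^*,J^*,v^*)$.

Let $c$ be the loss in $s_k(z^i)$ when $z_{ki}$ is lowered to $\max\{0,z_{ki}-\eta\}$. Let $c'$ be the same loss after $z_{ji'}$ has been set to zero, so that $c'=c$ if $i'\ne i$. Both numbers lie in $[0,\kappa(t)/4]$. As $e$ ranges over $\{0,1\}$ and $t'$ over $[0,t]$, the expression $\kappa(t')-e\kappa(t)$ takes every value in $[-\kappa(t),\kappa(t)]$. Hence we can choose $e$ and $t'$ with

$$J^*=c'-c+\kappa(t')-e\kappa(t). \tag{3}$$

Let $r$ be a user idle in $X$ with $z_{kr}=t$, and let $r'$ be a new user.

*The item $z'_k$.* Starting from $z_k$, lower the entry at $i$ as above, and set to zero all entries at users idle in $X$. Then put level $t'$ at $r'$ and level $t$ at another new user. Finally, add new private users so that

$$\mu(Z^k)=\mu(Z)+c+v^*.$$

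This is possible because the right-hand side exceeds $2f(t)\ge f(t)+f(t')$. Then $v=v^*$. Moreover, $Z^k$ is an equipped variant, and $g(Z^k)=0$ by induction.

*The item $z'_j$.* Starting from $z_j$, set the entry at $i'$ to zero. Put level $t'$ at $r'$ and, if $e=1$, level $t$ at $r$. Finally, add new private users of total worth

$$u^*+s_j(z^{i'})-f(t')-e\big(f(t)-\kappa(t)\big).$$

This amount is at least $u^*+\beta-2f(t)>0$. Then $u=u^*$. The users $r$ and $r'$ are uncontested in all four profiles, so $g(Z^j)=g(Z^{jk})=0$ by (B).

It remains to compute $J$. A user affected by at most one of the two switches contributes zero. User $i$ contributes $c'-c$, user $r$ contributes $-e\kappa(t)$, and user $r'$ contributes $\kappa(t')$. By (3), $J=J^*$, which contradicts Lemma 1. ∎

**Returning to $X$.** Let $x'_k$ be $x_k$ together with new private users of total worth $\rho$, one of them at level $t$. Then $X^k$ is an equipped variant, so $g(X^k)=0$.

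Choose a contested user $i'$ with $x_{\ell i'}>0$. Let $x'_\ell$ be obtained from $x_\ell$ by setting that entry to zero and adding new private users of total worth $s_\ell(x^{i'})-\rho>0$. By (B), $g(X^\ell)=g(X^{\ell k})=0$.

The two switches affect disjoint sets of users, so $J=0$. Also $u=-\rho$ and $v=\rho$. The inequalities

$$g_\ell(X)<-\rho<0<\rho<g_k(X)$$

contradict Lemma 1. Hence $g$ vanishes identically. ∎

### A.2 Proof of Theorem 2

The case $m=0$ is Observation 1, so let $m\ge1$. Throughout the proof the user set is that of $X$. Let $D$ and $R$ be the sets of contested and idle users of $X$. Let $E$ consist of zero and the entries of $X$ in the columns $D$. For a profile $Z$, write $\mu_j(Z)=\sum_{i\in R}z_{ji}$ and $\Phi_D(Z)=\sum_{i\in D}\varphi(z^i)$. Call $Z$ *admissible* if:

1. its entries in $D$ belong to $E$, and its columns outside $D\cup R$ are those of $X$;
2. every user in $R$ is idle or private, and each player $j$ has a positive level at exactly $\lceil\mu_j(Z)\rceil$ of them;
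3. $\Phi_D(Z)+\sum_j\mu_j(Z)<mH_N$.

By (1), $\varphi<H_N$ on contested columns, so $X$ is admissible. The sum of the entries in $D$ takes finitely many values on admissible profiles. Suppose that some admissible $Z$ has $g(Z)\ne0$, and choose one that minimizes this sum. Take $j,k$ with $g_j(Z)<0<g_k(Z)$. Each has a positive level at a contested user of $Z$, and all such users lie in $D$.

We let each of $j$ and $k$ lower one entry.

- If they have positive levels at two distinct contested users, one for each player, then each lowers her entry to zero.
- Otherwise, both have positive levels at a single contested user and at no other. Their levels there differ, since otherwise Symmetry gives $g_j(Z)=g_k(Z)$. Call the levels $a<b$. The player at $a$ moves to $0$, and the player at $b$ moves to $a$.

The two moves reduce the movers' Shapley payoffs by amounts $c_j,c_k>0$, and neither amount depends on whether the other move is made. This is clear in the first case. In the second it follows from (1), because the moves change $\nu$ on the disjoint intervals $(0,a]$ and $(a,b]$. Thus the two moves together reduce $\Phi_D$ by $c_j+c_k$. In particular, $c_j+c_k\le\Phi_D(Z)$.

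Choose $\delta>0$ smaller than $c_j$, $-g_j(Z)$, $g_k(Z)$ and the slack in condition 3. Complete the two moves to items $z'_j,z'_k$ by raising $\mu_j$ by $c_j-\delta$ and $\mu_k$ by $c_k+\delta$.

There is room for this in $R$. After both increases the masses $\mu_1,\dots,\mu_N$ sum to less than $mH_N$, so their ceilings sum to less than $mH_N+N\le|R|$. We can therefore extend the sets of private users of $j$ and $k$ in $R$ disjointly to the sizes required by condition 2, and spread each new mass evenly.

In $Z^j$, $Z^k$ and $Z^{jk}$, the left-hand side of condition 3 changes by $-\delta$, $\delta$ and $0$ respectively. These three profiles are admissible and have a smaller sum of entries in $D$, so $g$ vanishes on them. Since $(u,J,v)=(-\delta,0,\delta)$, this contradicts Lemma 1. ∎

### A.3 Proof of Proposition 1

Fix a set of $2m-1$ users and an ordered subset $D$ of size $m$. Put $b=1/(2m)$ and $\theta=mb/N+m-1$. Call a profile on these users *special* if each of the players $2,\dots,N$ has level $b$ on $D$ and zero elsewhere. Define

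$$\gamma(X)=\frac{b}{Nm}\max\{0,\ \Pi_1(X)-\theta\}$$

on special profiles, and $\gamma(X)=0$ on all other profiles.

On special profiles $\Pi_1\le\theta+m$, so $\gamma\le b/N$. If $x_{1i}\le b$ throughout $D$, then $\Pi_1\le\theta$. Hence $\gamma(X)>0$ implies that $x_{1i}>b$ for some $i\in D$.

The mediator follows SM, with one exception. When $\gamma(X)>0$, at the first such user it transfers probability $\gamma(X)$ from each of the other players to player 1. Each of them has probability $b/N$ there under SM, so the transfer is feasible. It preserves Null Player, Symmetry, Leader Monotonicity and Efficiency.

We claim that every improving deviation increases $\Psi=\Phi-\gamma$, which proves stability. A player $k\ge2$ has payoff $\Pi_k-\gamma$, so her deviations change her payoff and $\Psi$ equally. For player 1, fix the other rows. Her payoff $\Pi_1+(N-1)\gamma$ and $\Psi$ are then both strictly increasing functions of $\Pi_1$, since $b/(Nm)<1$.

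Finally, take the special profile in which player 1 has level 1 on $D$ and zero elsewhere. It has $m$ contested and $m-1$ idle users. Its Shapley payoff is $\Pi_1=\theta+\frac12$, so $\gamma>0$. ∎

### A.4 Proof of Proposition 2

Each example below is stable, satisfies the remaining assumptions, and has payoffs different from $\Pi$.

*Null Player.* Take $W=\max$ and $M_j(\sigma)=s_j(\sigma)+(\bar\sigma-\sigma_j)/N$, where $\bar\sigma$ is the mean level. This is nonnegative because $s_j\ge\sigma_j/N$. The added term is a sum of functions of single coordinates, so an exact potential still exists.

*Symmetry.* Take $W=\max$ and $M_j(\sigma)=W(\sigma_{[j]})-W(\sigma_{[j-1]})$. No player's payoff depends on players with a higher index. Choosing best responses in increasing order of index gives a PNE.

*(R1).* Take $N=2$ and

$$M_1=\frac{\sigma_1}3,\qquad M_2=\frac{\sigma_2}3+\frac{\sigma_1\sigma_2(\sigma_1-\sigma_2)^2}6,\qquad W=M_1+M_2.$$

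Player 1's payoff does not depend on player 2, so $M$ is stable. The Shapley share $s_j=\sigma_j/3+\sigma_1\sigma_2(\sigma_1-\sigma_2)^2/12$ is increasing in $\sigma_j$ and differs from $M_j$.

*Continuity.* Take $N=2$ and $W(\sigma)=1$ for all $\sigma\ne0$. Then $\Phi$ takes values in $\frac12\mathbb Z$. It equals $\frac32$ exactly when there is one non-idle user and both of his levels $\sigma_1,\sigma_2$ are positive. At these profiles give player $j$ probability $\frac12+(\sigma_j-\sigma_{3-j})/8$, and follow $s$ elsewhere.

Let $\Psi=\Phi+(\sigma_1+\sigma_2)/8$ at these profiles and $\Psi=\Phi$ elsewhere. A deviation that preserves $\Phi$ changes $\Psi$ and the deviator's payoff equally. Any other deviation changes $\Phi$ by at least $\frac12$, and so moves both in the same direction as $\Phi$. Hence a maximizer of $\Psi$ is a PNE. ∎

### A.5 Proof of Theorem 3

Assume (b). An improving deviation by a player in $B_t$ increases $\sum_iP(x^i_{B_1\cup\dots\cup B_t})$, and leaves the corresponding sums for earlier classes unchanged. The vector of these $K$ sums thus increases lexicographically, which gives (c). Clearly (c) implies (a). We now assume (a) and prove (b).

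**Rectangles.** A $(j,k)$-rectangle $Q$ consists of levels $a,a'$ for $j$, levels $b,b'$ for $k$, and fixed levels for all other players. Suppressing the fixed levels, write

$$\Delta_QF=F(a,b)-F(a',b)-F(a,b')+F(a',b').$$

Let $G_{jk}\subseteq\mathbb R^2$ be the set of finite sums of the vectors $(\Delta_QM_j,\Delta_QM_k)$. It is a group, since exchanging $a$ and $a'$ changes the sign of the vector.

Give every player two items, labeled by a sign $\xi_j\in\{\pm1\}$. For a rectangle $Q$, create two users. Player $j$ has levels $(a,a')$ at them if $\xi_j=1$, and $(a',a)$ otherwise. Player $k$ has $(b,b')$ or $(b',b)$ in the same way. The other players have their fixed levels at both users.

These two users pay each $\ell\in\{j,k\}$ a constant plus $\frac12\xi_j\xi_k\Delta_QM_\ell$. What they pay any other player does not depend on her own sign. By combining such users, for any choice of $(\alpha_{jk},\alpha_{kj})\in G_{jk}$ over the pairs $j<k$ we obtain a game with

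$$\pi_j=\tfrac12\,\xi_j\sum_{k\ne j}\alpha_{jk}\xi_k+(\text{a term independent of }\xi_j). \tag{4}$$

**Pairs.** No element of $G_{jk}$ has coordinates of strictly opposite signs, since (4) would then be matching pennies. If $G_{jk}$ contained two linearly independent vectors, their rational combinations would be dense in $\mathbb R^2$. Clearing denominators would then give such an element. Hence there is $(c_{jk},c_{kj})\in G_{jk}$, with nonnegative coordinates, of which every element of $G_{jk}$ is a real multiple.

**Cycles.** Let $j_1,\dots,j_L$ be distinct players, with $L\ge3$ and indices taken modulo $L$. Put $a_t=c_{j_tj_{t+1}}$ and $b_t=c_{j_{t+1}j_t}$. We claim that $\prod_ta_t=\prod_tb_t$.

If not, we may assume $\prod_ta_t>\prod_tb_t$ by reversing the cycle. Then there are positive rationals $q_t>b_{t-1}/a_t$ with product 1. Choose positive integers $n_t$ with $n_t=q_tn_{t-1}$, so that $n_ta_t>n_{t-1}b_{t-1}$ for all $t$.

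In (4), use $\varepsilon_tn_t(a_t,b_t)$ for the pair $(j_t,j_{t+1})$, where $\varepsilon_L=-1$ and all other $\varepsilon_t$ equal 1. Use zero for all remaining pairs. The unique best response of $j_t$ is $\xi_{j_t}=\varepsilon_t\xi_{j_{t+1}}$. These $L$ equations are inconsistent, so there is no PNE. This proves the claim.

**The priority system.** Draw an arc $j\to k$ when $c_{jk}>0$. Let $B_1,\dots,B_K$ be the strongly connected components, ordered so that no arc leads to a later component. Within a component, every arc lies on a simple directed cycle, so by the claim its reverse is also an arc.

Define weights along a spanning tree of each component by $c_{jk}/w_j=c_{kj}/w_k$. Applied to the cycle closed by each remaining edge, the claim shows that this equation holds on all edges of the component.

Put $\hat M_j(\sigma)=(M_j(\sigma)-M_j(\sigma_{-j}))/w_j$. If $k\notin A_j$, then $c_{jk}=0$, so $\hat M_j$ does not depend on $\sigma_k$. If $j$ and $k$ are in the same component, the rectangle with levels $\sigma_j,0$ and $\sigma_k,0$ gives

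$$\hat M_j(\sigma)-\hat M_j(\sigma_{-k})=\hat M_k(\sigma)-\hat M_k(\sigma_{-j}). \tag{5}$$

**The potential.** Number the players so that the classes are consecutive intervals in their given order. Define $P(\sigma)=\sum_k\hat M_k(\sigma_{[k]})$.

Suppose that $\sigma=\sigma_{A_j}$, and consider $P(\sigma)-P(\sigma_{-j})$ term by term.

- The terms with $k<j$ or $k\notin A_j$ vanish.
- The term $k=j$ equals $\hat M_j(\sigma_{[j]})$.
- By (5), each remaining term equals $\hat M_j(\sigma_{[k]})-\hat M_j(\sigma_{[k-1]})$.

The sum telescopes to $\hat M_j(\sigma)$. Since $\hat M_j(\sigma)=\hat M_j(\sigma_{A_j})$ for every $\sigma$, this proves (b). ∎

### A.6 Proof of Corollary 2

Möbius inversion gives $F(\sigma_C)=\sum_{T\subseteq C}F_T(\sigma)$. Moreover, $F_T(\sigma_C)$ equals $F_T(\sigma)$ if $T\subseteq C$, and zero otherwise. Note also that $j\in\bar T$ if and only if $j\in T\subseteq A_j$.

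Under Null Player, condition (b) therefore reads $M_j=w_j\sum_{T:\,j\in\bar T}P_T$. Summing over $j$ at $\sigma_C$ gives

$$W(\sigma_C)=\sum_{\emptyset\ne T\subseteq C}w(\bar T)P_T(\sigma).$$

Hence $W_T=w(\bar T)P_T$ for $T\ne\emptyset$, and (2) follows. Conversely, (2) implies (b) with $P=\sum_{T\ne\emptyset}W_T/w(\bar T)$. ∎

### A.7 Proof of Proposition 3

Under SM, a user either sees no item or sees an item of level at least $Y$. His utility is therefore always at least $Y$, and its expectation is at least $\frac12$. No mediator gives him more than 1, so $UPoA_{\rm SM}\le2$.

For the lower bound, take one user and an integer $K\ge2$. For each $r=1,\dots,K$, take $K^{K-r}$ players whose only item has level $r/K$. The unique profile is a PNE.

If $(r-1)/K<Y\le r/K$, then at most a $1/K$ fraction of the eligible items have level above $r/K$. The conditional expected utility is thus at most $(r+1)/K$. Averaging over $r$ gives an expected utility of at most $(K+3)/(2K)$. Displaying nothing gives utility 1, so $UPoA_{\rm SM}\ge2K/(K+3)$, which tends to 2 as $K\to\infty$. ∎
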